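\documentclass[11pt]{amsart}
\usepackage{latexsym,amsmath,amssymb}

\title[Lipschitz density and a star-shaped target]{Sobolev mappings:
a star-shaped target for which Lipschitz density depends on the embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\vi{\varphi}
\def\lip{{\rm Lip\,}}
\def\dist{{\rm dist\,}}
\def\diam{{\rm diam\,}}
\newcommand{\bbbr}{\mathbb R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section} \numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{46E35}

\sloppy

\begin{abstract}
Haj\l{}asz found a compact connected set $X\subset\bbbr^{n+2}$, $n\geq 2$,
such that Lipschitz mappings are dense in $W^{1,n}(S^n,X)$, but cease to be
dense when $X$ is placed in $\ell^\infty$ by the Kuratowski embedding.
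We give a short, self-contained proof of this theorem. Our set $X$ is a
star-shaped topological ball in $\bbbr^{n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

For closed manifolds $M$ and $N$, smooth mappings are dense in $W^{1,p}(M,N)$
when $p\geq\dim M$, by a theorem of Schoen and Uhlenbeck \cite{schoenu}. For
smaller $p$ there are topological obstructions, which were identified by
Bethuel \cite{bethuel} and by Hang and Lin \cite{hangl}. Heinonen, Koskela,
Shanmugalingam and Tyson \cite[Remark~6.9]{HKST} proposed to study the same
problem for a metric target $X$, with Lipschitz mappings in place of smooth
ones. Results in this setting can be found in \cite{hajlaszGAFA},
\cite{hajlaszMathAnn}, \cite{hajlaszIMRN} and \cite{hajlaszs}.

To measure the Sobolev distance between two mappings into $X$, one embeds $X$
isometrically into a Banach space and subtracts them there. For a compact set
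$X\subset\bbbr^N$ there are two obvious choices. The inclusion into $\bbbr^N$
leads to the space $W^{1,p}(M,X)$, and the Kuratowski embedding
$\kappa:X\to\ell^\infty$ leads to the space $W^{1,p}_\kappa(M,X)$. Haj\l{}asz
asked in \cite[Question~1]{hajlaszGAFA} whether a change of the embedding can
destroy the density of Lipschitz mappings, and he proved in
\cite{hajlaszIMRN} that it can. Our purpose is to give a simpler proof.

We work with star-shaped targets. For a continuous function
$\rho:S^n\to(0,\infty)$ let
$$
X_\rho=\{tx:\, x\in S^n,\ 0\leq t\leq\rho(x)\}\subset\bbbr^{n+1}.
$$
The mapping $tx\mapsto t\rho(x)x$ is a homeomorphism of the closed unit ball
onto $X_\rho$, so $X_\rho$ is compact and connected. With the Euclidean
embedding, density holds for all these sets.

\begin{proposition}
\label{P1}
For every continuous $\rho:S^n\to(0,\infty)$, the class $\lip(S^n,X_\rho)$ is
dense in $W^{1,n}(S^n,X_\rho)$.
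\end{proposition}

We are therefore free to choose $\rho$ with only the Kuratowski embedding in
mind. This leads to the main theorem.

\begin{theorem}
\label{T2}
For every $n\geq 2$ there is a compact and connected set
$X\subset\bbbr^{n+1}$, of the form $X=X_\rho$, such that $\lip(S^n,X)$ is dense
in $W^{1,n}(S^n,X)$, but is not dense in $W^{1,n}_\kappa(S^n,X)$ for any
Kuratowski embedding $\kappa:X\to\ell^\infty$.
\end{theorem}

Since $\bbbr^{n+1}\subset\bbbr^{n+2}$, this contains the main result of
\cite{hajlaszIMRN}. The assumption $n\geq 2$ is implicit there, and it is
necessary, see Remark~\ref{R1}.

The set used in \cite{hajlaszIMRN} is the union of a sphere with one singular
point, a sequence of smooth spheres in parallel hyperplanes converging to it,
and a nowhere rectifiable curve joining all of them. One has to show that each
Sobolev mapping stays in one sphere, that a mapping into the singular sphere
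can be moved to a smooth one with a small error in the Sobolev norm, and that
density fails for the singular sphere alone. For these facts
\cite{hajlaszIMRN} refers to \cite{hajlaszGAFA}. Haj\l{}asz and Schikorra
\cite[Section~3]{hajlaszs} later gave a short construction of a singular sphere
for which density fails, as an explicit radial graph over $S^n$. This
simplifies the last of the three steps.

None of these steps is needed here. Our set is the unit ball with many thin
pits drilled into it, so thin that half of the unit sphere is left untouched.
Its boundary is parametrized by a $W^{1,n}$ mapping $f$ that fixes the untouched
points. A Lipschitz mapping $g:S^n\to X$, on the other hand, fixes almost no
point, because near a typical fixed point it would have to pass across a pit.
Thus $f\neq g$ on half of the sphere, and the Kuratowski embedding turns this
into a lower bound for the distance between $f$ and $g$.

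This property of the Kuratowski embedding was discovered by Haj\l{}asz
\cite[Lemma~2.6]{hajlaszIMRN}; we prove the special case that we need, using his
idea of approaching a point from two opposite directions. The other tools are
classical. Proposition~\ref{P1} is proved by the averaging argument of
\cite{schoenu}, with a dilation in place of the nearest point projection. Our
function $\rho$ is of the kind used to show that $W^{1,n}$ functions need not be
differentiable a.e., cf.\ \cite{serrin}, \cite{wildrickz}. Brouwer's fixed point
theorem is applied as in \cite[Lemma~7.23]{rudin}.

Section~\ref{SM} contains the definitions and the estimate for the Kuratowski
embedding. Proposition~\ref{P1} is proved in Section~\ref{density}, and
Theorem~\ref{T2} in Section~\ref{main}.

\section{Sobolev mappings into metric spaces}
\label{SM}

Throughout, $S^n$ is the unit sphere in $\bbbr^{n+1}$, distances are Euclidean,
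$B(x,r)=\{y\in S^n:\, |y-x|<r\}$, and $|E|$ is the surface measure of
$E\subset S^n$. We will use two standard properties of Sobolev functions.
\begin{enumerate}
\item[(a)] Two functions in $W^{1,n}(S^n)$ that agree on a measurable set have
the same gradient a.e.\ on that set.
\item[(b)] If $u\in W^{1,n}(S^n,\bbbr^N)$ and $\psi:\bbbr^N\to\bbbr$ is
$1$-Lipschitz, then $\psi\circ u\in W^{1,n}(S^n)$ and
$|\nabla(\psi\circ u)|\leq|\nabla u|$ a.e.
\end{enumerate}

Let $X\subset\bbbr^N$ be compact. The space $W^{1,n}(S^n,X)$ consists of the
mappings in $W^{1,n}(S^n,\bbbr^N)$ with values in $X$ a.e., and its metric is
given by the Sobolev norm. A point $z_0\in X$ and a dense sequence
$\{z_i\}_{i=1}^\infty$ in $X$ determine an isometric embedding
$$
\kappa:X\to\ell^\infty,
\qquad
\kappa(z)=\big(|z-z_i|-|z_0-z_i|\big)_{i=1}^\infty,
$$
called a {\em Kuratowski embedding}.

\begin{definition}
\label{D1}
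For a mapping $F=(F^i)_{i=1}^\infty:S^n\to\ell^\infty$ with coordinates
$F^i\in W^{1,n}(S^n)$ let
$$
|\nabla F|=\sup_i|\nabla F^i|,
\qquad
\Vert F\Vert_{1,n}=
\Big(\int_{S^n}\Vert F\Vert_{\ell^\infty}^n\Big)^{1/n}+
\Big(\int_{S^n}|\nabla F|^n\Big)^{1/n}.
$$
The space $W^{1,n}_\kappa(S^n,X)$ consists of all such $F$ with
$\Vert F\Vert_{1,n}<\infty$ and $F(x)\in\kappa(X)$ a.e. Its metric is
$\Vert F_1-F_2\Vert_{1,n}$.
\end{definition}

By (b), if $u\in W^{1,n}(S^n,X)$, then
$\kappa\circ u\in W^{1,n}_\kappa(S^n,X)$. The Lipschitz mappings in this space
are precisely the mappings $\kappa\circ g$ with $g\in\lip(S^n,X)$.

Let us compare Definition~\ref{D1} with \cite{hajlaszIMRN}. The length of the
gradient used there is $(\sum_j\Vert\partial_jF\Vert_{\ell^\infty}^2)^{1/2}$. In
an orthonormal frame it lies between $|\nabla F|$ and $\sqrt{n}\,|\nabla F|$, so
the norms are equivalent. The derivatives $\partial_jF$ are taken coordinate by
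coordinate, that is, in the weak$^*$ sense, as they are in the proofs in
\cite{hajlaszIMRN}. The definition in that paper is phrased in terms of Bochner
integrals. Creutz and Evseev \cite{creutze} showed that, read literally, it
admits only constant mappings into $\kappa(X)$, and that weak$^*$ derivatives
give the intended space.

\begin{lemma}
\label{L1}
Let $X\subset\bbbr^{n+1}$ be compact, and let $f\in W^{1,n}(S^n,X)$ satisfy
$f(x)=x$ on a measurable set $E\subset X\cap S^n$. If $g\in\lip(S^n,X)$, then
$$
|\nabla(\kappa\circ f-\kappa\circ g)|(x)\geq 1
\quad
\mbox{for a.e. $x\in E$ such that $g(x)\neq x$.}
$$
\end{lemma}
{\em Proof.}
Let $F=\kappa\circ f-\kappa\circ g$. On $E$ the coordinate $F^i$ agrees with the
Lipschitz function $h_i(y)=|y-z_i|-|g(y)-z_i|$. By (a) and the theorems of
Lebesgue and Rademacher, almost every $x\in E$ is a density point of $E$ at
which $g$ and all the $h_i$ are differentiable and
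$\nabla F^i(x)=\nabla h_i(x)$ for all $i$. Fix such a point with $g(x)\neq x$,
and a unit vector $e$ tangent to $S^n$ at $x$. Differentiating $h_i$ in the
direction $e$ gives
$$
|\nabla F|(x)\geq
\left|\frac{x-z}{|x-z|}\cdot e-\frac{g(x)-z}{|g(x)-z|}\cdot Dg(x)e\right|
$$
for all $z=z_i\notin\{x,g(x)\}$ and hence, by continuity, for all
$z\in X\setminus\{x,g(x)\}$. Since $x$ is a density point of $E\subset X$, we can
let $z\to x$ within $E$ so that $(x-z)/|x-z|$ tends to $e$, and also so that it
tends to $-e$. Since $g(x)\neq x$, the second term has the same limit $c$ in both
cases. Therefore $|\nabla F|(x)\geq\max\{|1-c|,|1+c|\}\geq 1$.
\hfill $\Box$

\section{Proof of Proposition~\ref{P1}}
\label{density}

Let $X=X_\rho$ and $u\in W^{1,n}(S^n,X)$. For $0<r<1$ consider the averages
$$
u_r(x)=\frac{1}{|B(x,r)|}\int_{B(x,r)}u.
$$
Each $u_r$ is Lipschitz, because $u$ is bounded. As for any mollification,
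$u_r\to u$ in $W^{1,n}(S^n,\bbbr^{n+1})$ as $r\to 0$. Indeed, $v_r\to v$ in $L^n$
for all $v\in L^n(S^n)$, and averaging commutes with rotations, hence with the
vector fields $x_i\partial_j-x_j\partial_i$, which span the tangent spaces of
$S^n$.

Since $u$ takes values in $X$, the Poincar\'e inequality on $B=B(x,r)$ yields
$$
\dist(u_r(x),X)
\leq \frac{1}{|B|}\int_B|u-u_r(x)|
\leq Cr\Big(\frac{1}{|B|}\int_B|\nabla u|^n\Big)^{1/n}
\leq C'\Big(\int_B|\nabla u|^n\Big)^{1/n},
$$
with constants depending on $n$ only. By absolute continuity of the integral, the
right hand side tends to $0$ as $r\to 0$, uniformly in $x$.

Fix $0<t<1$. As $\rho$ is continuous and positive, the compact set $X$ lies in
the interior of $t^{-1}X=X_{\rho/t}$. Hence for all small $r$ we have
$u_r(S^n)\subset t^{-1}X$, that is, $tu_r\in\lip(S^n,X)$. Letting $r\to 0$ we see
that $tu$ is in the closure of $\lip(S^n,X)$. Letting $t\to 1$ we see that so is
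$u$.
\hfill $\Box$

\section{Proof of the main Theorem~\ref{T2}}
\label{main}

For each $k\geq 2$ choose a finite set $A_k\subset S^n$ such that every point of
$S^n$ is within distance $2^{-k}$ of $A_k$. Then choose a Lipschitz function
$\vi_k:S^n\to[0,1]$ such that
\begin{equation}
\label{bump}
\vi_k=1\ \mbox{on $A_k$},
\qquad
\int_{S^n}|\nabla\vi_k|^n\leq 1,
\qquad
|\{\vi_k>0\}|\leq 2^{-k}|S^n|.
\end{equation}
The usual logarithmic cut-off has these properties. Namely, with
$d=\dist(\cdot,A_k)$ and $0<\delta<1$, let $\vi_k=1$ where $d\leq\delta^2$, let
$\vi_k=0$ where $d\geq\delta$, and let $\vi_k=\log(\delta/d)/\log(1/\delta)$ in
between. Then
$$
\int_{S^n}|\nabla\vi_k|^n
\leq\frac{C(n)\,\# A_k}{(\log(1/\delta))^{n}}\int_{\delta^2}^{\delta}\frac{ds}{s}
=\frac{C(n)\,\# A_k}{(\log(1/\delta))^{n-1}}\, .
$$
Since $n\geq 2$, (\ref{bump}) holds when $\delta=\delta(k)$ is small enough.

Now define
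$$
\rho=1-\sum_{k=2}^\infty 2^{-k}\vi_k,
\qquad
X=X_\rho,
\qquad
f(x)=\rho(x)x.
$$
The series converges uniformly and in $W^{1,n}(S^n)$. Thus $\rho$ is continuous,
$1/2\leq\rho\leq 1$, and $f\in W^{1,n}(S^n,X)$. On the set $E=\{\rho=1\}$ we have
$f(x)=x$, and (\ref{bump}) gives
\begin{equation}
\label{pits}
|E|\geq\tfrac12|S^n|,
\qquad
\rho\leq 1-2^{-k}\ \mbox{on $A_k$}.
\end{equation}

\begin{lemma}
\label{L2}
If $g\in\lip(S^n,X)$, then $g(x)\neq x$ for a.e. $x\in S^n$.
\end{lemma}
{\em Proof.}
Suppose that the Lipschitz mapping $y\mapsto g(y)-y$ vanishes on a set of positive
measure. By (a) and Rademacher's theorem, it is differentiable with derivative
zero at some point $x$ of that set, so $|g(y)-y|=o(|y-x|)$ as $y\to x$. Hence we
can fix $k\geq 2$ so large that, with $r=2^{-k}$,
\begin{equation}
\label{close}
|g(y)-y|<r
\quad
\mbox{for all $y\in S^n$ with $|y-x|\leq 3r$.}
\end{equation}
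Choose $a\in A_k$ with $|a-x|\leq r$. Let $P$ be the orthogonal projection of
$\bbbr^{n+1}$ onto $a^\perp$, let $D=\{\xi\in a^\perp:\,|\xi|\leq r\}$, and for
$\xi\in D$ let
$$
y(\xi)=\xi+\sqrt{1-|\xi|^2}\,a\in S^n.
$$
Then $|y(\xi)-a|\leq r+r^2\leq 2r$, so (\ref{close}) applies to $y(\xi)$.
Consequently the continuous mapping
$$
\xi\mapsto P\big(y(\xi)-g(y(\xi))\big)=\xi-Pg(y(\xi))
$$
sends the closed disc $D$ into itself. By Brouwer's theorem it has a fixed point
$\xi$. For $y=y(\xi)$ this means that $Pg(y)=0$, that is, $g(y)=ta$ for some
$t\in\bbbr$.

By (\ref{close}) we have $|ta-y|<r$. This gives both $|t|>1-r$ and
$t>a\cdot y-r\geq\sqrt{1-r^2}-r>0$. Hence $t>1-r\geq\rho(a)$ by (\ref{pits}), so
$g(y)=ta\notin X$. This is a contradiction.
\hfill $\Box$

\medskip

We can now finish the proof of Theorem~\ref{T2}. By Proposition~\ref{P1},
$\lip(S^n,X)$ is dense in $W^{1,n}(S^n,X)$. Let $\kappa$ be any Kuratowski
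embedding of $X$, so that $\kappa\circ f\in W^{1,n}_\kappa(S^n,X)$. For every
$g\in\lip(S^n,X)$, Lemmas~\ref{L1} and~\ref{L2} show that
$|\nabla(\kappa\circ f-\kappa\circ g)|\geq 1$ a.e.\ on $E$, and therefore
$$
\Vert\kappa\circ f-\kappa\circ g\Vert_{1,n}^n\geq|E|\geq\tfrac12|S^n|.
$$
Thus $\kappa\circ f$ is not a limit of Lipschitz mappings in
$W^{1,n}_\kappa(S^n,X)$.
\hfill $\Box$

\begin{remark}
\label{R1}
There is no such example for $n=1$. Let $X\subset\bbbr^N$ be compact. Every
element of $W^{1,1}_\kappa(S^1,X)$ can be written as $\kappa\circ u$ with
$u:S^1\to X$ absolutely continuous. For large $\lambda$, let $U$ be the union of
all open arcs $I$ with $\int_I|u'|>\lambda|I|$. The maximal inequality gives
$|U|\to 0$ as $\lambda\to\infty$. Moreover, $\int_J|u'|\leq\lambda|J|$ for every
arc $J$ with an endpoint outside $U$. Hence, reparametrizing $u$ with constant
speed on each component of $U$, we obtain $g\in\lip(S^1,X)$ with $g=u$ outside $U$
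and $\int_U|g'|=\int_U|u'|$. By (a) and (b),
$$
\Vert\kappa\circ u-\kappa\circ g\Vert_{1,1}\leq|U|\,\diam X+2\int_U|u'|\to 0
\quad
\mbox{as $\lambda\to\infty$.}
$$
\end{remark}

\end{document}
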